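\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\rf#1{(\ref{#1})}
\def\ep{\epsilon}

\begin{document}

\title{Mass, dispersion, drag and many-body interaction energy of heavy Bose polarons near unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider heavy impurities resonantly coupled to a weakly interacting condensate described by the Gross-Pitaevskii equation (GPe). For one polaron we calculate the first two corrections to the induced mass, and the energy-momentum relation beyond the expansion in velocity. We then find the energy of any number of polarons at all separations large compared to the range of the potential. The pair interaction crosses over from the Yukawa form to an inverse-square law with a density-independent coefficient. These results come with proven error bounds. We also obtain the supersonic drag force by matched asymptotic expansions.
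\end{abstract}
\maketitle

An impurity placed in a Bose-Einstein condensate deforms it, and the impurity together with this deformation is known as a Bose polaron \cite{Hu,Jorgensen}. For a heavy impurity close to binding a boson the deformation is large. The GPe can still be solved in powers of $\delta=R/\xi$ \cite{MYG,YMG}, and its energies agree with Monte Carlo calculations \cite{YAMG}. Here $R$, defined below, is of the order of the range $r_c$ of the impurity potential, and $\xi=(8\pi n_0a_B)^{-1/2}$ is the coherence length of bosons with density $n_0$, scattering length $a_B$ and mass $m$. Yegovtsev and Gurarie \cite{YG} used this solution to find, at unitarity, the leading term of the induced mass and the interaction of two polarons at distances $d\gg\xi\delta^{1/3}$. They left open the interaction at shorter distances and the full velocity dependence, including the drag. To our knowledge, these nonlinear three-dimensional problems have been treated only numerically \cite{Drescher,Wysocki}. In this letter we treat them analytically, and we also extend the formula for the mass.

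We allow any impurity-boson scattering length with $|a|\gtrsim\xi\delta^{1/3}$. Let $q$ be the positive root of
\begin{equation}\label{q}
q^3/\delta=1+(\xi/a-\sqrt2)\,q ,
\end{equation}
a cubic whose leading part appears in Ref.~\cite{YMG}, and let $m_0=4\sqrt2\pi mn_0\xi^3q^2/3$. The induced mass is
\begin{multline}\label{mass}
\frac{m^*}{m_0}=1-\sqrt2\,q\ln3\\
+\Big(2+\frac{6}{1+2q^3/\delta}\Big)q^2\ln\delta+O(\delta^{2/3}).
\end{multline}
At unitarity this becomes
\begin{multline}\label{massu}
m^*=\frac{4\sqrt2\pi}{3}mn_0\xi^3\delta^{2/3}\Big[1-\sqrt2\Big(\frac23+\ln3\Big)\delta^{1/3}\\
+4\delta^{2/3}\ln\delta+O(\delta^{2/3})\Big].
\end{multline}
The prefactor is the result of Ref.~\cite{YG}. Even at $\delta=10^{-3}$, each of the two corrections is about a quarter of it.

Next, let $E(P)$ be the lowest energy of the condensate at momentum $P$, measured from the stationary polaron. With $c=1/(\sqrt2m\xi)$ the speed of sound and $\beta=v/c\le1$, it is given parametrically by
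\begin{equation}\label{disp}
\begin{split}
E&=3m_0c^2\Big(\frac{\arcsin\beta}{\beta}-1\Big),\\
P&=\frac{3m_0c}{2\beta^2}\Big(\arcsin\beta-\beta\sqrt{1-\beta^2}\Big).
\end{split}
\end{equation}
Beyond $P_c=3\pi m_0c/4$ it continues linearly with slope $c$. The error in $E$ is $O(\delta^{1/6}m_0c^2)$ for all $P=O(m_0c)$.

For $v>c$ the polaron feels the drag force
\begin{equation}\label{drag}
\begin{split}
F&=n_0mv^2\sigma\,(1-c^2/v^2)^2,\\
\sigma&=\frac{4\pi}{(1/a-2n_0a_B\sigma/R)^2+m^2v^2}.
\end{split}
\end{equation}
The cross section $\sigma$ has to be found self-consistently. At unitarity it equals $4\pi\xi^2\delta^{2/3}$ for $mv\xi\delta^{1/3}\ll1$, and it reaches the two-body value $4\pi/(mv)^2$ only in the opposite limit.

Then we turn to $N$ identical polarons at distances $d_{ij}$, the smallest of which is $d$. We show that their energy is
\begin{equation}\label{EN}
E_N=-\frac{\pi n_0\xi}{m}\sum_i\Big(2q_i+\frac{q_i^4}{\delta}\Big)\Big[1+O\Big(s\ln\frac1s\Big)\Big],
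\end{equation}
where $s=\delta^{2/3}+R/d\ll1$ and the $q_i$ are the unique positive solution of
\begin{equation}\label{qi}
\frac{q_i^3}{\delta}=1+\Big(\frac\xi a-\sqrt2\Big)q_i+\sum_{j\ne i}\frac{\xi q_j}{d_{ij}}e^{-\sqrt2d_{ij}/\xi}.
\end{equation}
For two polarons with $R\ll d\ll\xi\delta^{1/3}$ this gives
\begin{equation}\label{short}
E_{\rm ind}(d)\simeq-\frac{R}{4a_B}\,\frac1{md^2}.
\end{equation}

Equations \rf{mass}--\rf{disp} and \rf{EN} are proven below as statements about the Gross-Pitaevskii functional. Equation \rf{drag} has a different status. It is derived by matched asymptotic expansions, which assume that a steady radiating solution exists, and we prove no error bound for it. The GPe itself is expected to describe a polaron when $R/a_B\gg(n_0a_B^3)^{1/4}$ \cite{YMG}. We expect Eq.~\rf{short} to require the stronger condition $R\gg a_B$, for a reason given below.

To derive these results we measure lengths in units of $\xi$, energies in $n_0\xi/2m$, momenta in $n_0\xi^2$ and velocities in $1/(2m\xi)$, with $\hbar=1$. We write
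\begin{gather*}
\ep=r_c/\xi,\quad \alpha=\xi/a,\quad \ell=\delta^{1/3},\quad\Lambda=\ln(1/\delta),\\
\kappa=\sqrt2,\qquad G(r)=e^{-\kappa r}/r .
\end{gather*}
The speed of sound is then $\kappa$. Integrals without a measure run over space, and $\|\cdot\|$ is the $L^2$ norm. The energy of a condensate $\sqrt{n_0}\,\phi$ in the impurity potential $V$ is
\begin{equation}
{\cal E}[\phi]=\int|\nabla\phi|^2+V|\phi|^2+\tfrac12(|\phi|^2-1)^2 .
\end{equation}

The potential of one impurity is radial, vanishes outside the core $r\le\ep$, and obeys $|V|\le C/\ep^2$. Its zero-energy solution, written as $f-\alpha$ with $f=1/r$ outside the core, has no node in the core. We assume $|\alpha|\le C\ep^{-1/3}$ and take $\ep$ small. The constants in $O$, in $\lesssim$ and in the two-sided estimate $\asymp$ depend only on $C$, on $N$, and in Eq.~\rf{disp} on the bound for $P/m_0c$. Harnack's inequality gives $f\asymp1/(r+\ep)$, and Gauss's theorem gives $\int V(f-\alpha)=-4\pi$. We define
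\begin{equation}
\frac1\delta=\frac1{4\pi}\int f^4 ,
\end{equation}
which at unitarity is the definition of Ref.~\cite{YMG}. Thus $\delta\asymp\ep$ and $q\asymp\ell$.

We will rely on a splitting of the energy due to Lassoued and Mironescu \cite{LM}. For a positive function $w$ with residual $Z=(-\Delta+V+w^2-1)w$, integration by parts gives
\begin{multline}\label{split}
{\cal E}[wu]-{\cal E}[w]=\int w^2|\nabla u|^2+\tfrac12w^4(|u|^2-1)^2\\
+\int wZ\,(|u|^2-1).
\end{multline}
A positive minimizer of ${\cal E}$ exists by the direct method. Equation \rf{split} with $Z=0$ shows that it is unique, and hence radial for one impurity.

Let us begin with this stationary solution, $\phi_0=1+\eta$. Its expansion was constructed in Ref.~\cite{YMG}, and we rederive the part we need with remainders. In the core put $\phi_0=A(r)(f-\alpha)$, $p=A(\ep)$ and $Y_0=r(f-\alpha)$, so that
\[
(Y_0^2A')'=Y_0^2(\phi_0^2-1)A .
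\]
The maximum principle gives $\phi_0\lesssim1/\ep$, and Harnack's inequality then gives $\phi_0\asymp p/\ep$ in the core. Integrating twice, $A=p[1+O(p^2+\ep^2)]$. Outside the core $Y=r\eta$ satisfies
\begin{equation}
Y''=\phi_0(\phi_0+1)Y=2Y+g,\quad g=\frac{3Y^2}r+\frac{Y^3}{r^2},
\end{equation}
with $Y(\ep)=p(1-\alpha\ep)-\ep$ and
\begin{equation}\label{match}
1+Y'(\ep)=-\alpha p+\frac1{1-\alpha\ep}\int_0^\ep Y_0^2(\phi_0^2-1)A\,dr .
\end{equation}

Since $Y$ decays and $Y''/Y>0$, we have $YY'\le0$. If $Y(\ep)\le0$, then $p\lesssim\ep$, so the right side of Eq.~\rf{match} is small while the left side is at least one. Hence $Y>0$ and $Y'<0$. Equation \rf{match} then gives $p^3/\ep\lesssim1+p/\ell$, that is, $p\lesssim\ell$. Moreover,
\begin{equation}\label{Yint}
Y(r)=Y(\ep)e^{-\kappa(r-\ep)}-\int_\ep^\infty{\cal G}(r,t)g(t)\,dt ,
\end{equation}
where ${\cal G}=\kappa^{-1}e^{-\kappa(r_>-\ep)}\sinh\kappa(r_<-\ep)$. This shows that $Y\lesssim\ell e^{-\kappa r}$. The kernel is at most $\min(r,t)$, and its norm in $L^2(dr)$ is $O(t)$. Therefore
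\begin{equation}\label{Yest}
\begin{split}
&|Y-pe^{-\kappa r}|\lesssim\ell r+\ell^3\ln(2r/\ep),\\
&\int_\ep^\infty(Y-pe^{-\kappa r})^2dr\lesssim\ell^4 .
\end{split}
\end{equation}
Differentiating Eq.~\rf{Yint} at $r=\ep$ and using the first of these bounds, we get
\[
Y'(\ep)=-\kappa p-3p^2\Lambda-p^3/\ep+O(\ell^2).
\]
The last term of Eq.~\rf{match} equals $p^3(1/\delta-1/\ep)+O(\ell^2)$. It follows that
\[
p^3/\delta=1+(\alpha-\kappa)p-3p^2\Lambda+O(\ell^2).
\]
Thus $p\asymp\ell$, and comparison with Eq.~\rf{q} gives
\begin{equation}\label{p}
p=q-\frac{3q^3\Lambda}{1+2q^3/\delta}+O(\ell^3).
\end{equation}
In particular,
\begin{equation}\label{eta}
0\le\eta\lesssim\frac{\ell e^{-\kappa r}}{r+\ep},\qquad\|\eta-qG\|\lesssim\ell^2 .
\end{equation}

We also need $\|\eta\|^2$. Squaring Eq.~\rf{Yint} and integrating,
\[
\int_\ep^\infty\! Y^2dr=\frac{p^2}{2\kappa}-\frac p\kappa\int_\ep^\infty\!(t-\ep)e^{-\kappa(t-\ep)}g\,dt+O(\ell^4).
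\]
The last integral is $p^2/\kappa+p^3\Lambda+O(\ell^3)$, where the second bound of Eq.~\rf{Yest} is used for the quadratic part of $g$ and the first for the cubic part. The core contributes $O(\ell^5)$, so
\begin{equation}\label{norm}
\|\eta\|^2=\sqrt2\pi p^2(1-\kappa p-2p^2\Lambda)+O(\ell^4).
\end{equation}

Now let the impurity move along $z$. In its frame
\begin{equation}\label{moving}
(-\Delta+iv\partial_z+V+|\phi|^2-1)\phi=0 .
\end{equation}
As shown in Ref.~\cite{YG}, the mass is determined by the term of $\phi$ linear in $v$. This term is $-ivH^{-1}\partial_z\eta$, with $H=-\Delta+W$ and $W=V+\phi_0^2-1$, and
\begin{equation}
m^*=4mn_0\xi^3\,\langle\partial_z\eta,H^{-1}\partial_z\eta\rangle .
\end{equation}
Because $H\phi_0=0$ and $\phi_0>0$, the radial part of $H$ is nonnegative. On $p$ waves the centrifugal term therefore gives $H\ge2/r^2$, and so $H^{-1}\le r^2/2$. Define
\[
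\chi=(-\Delta)^{-1}\partial_z\eta=-\frac{z}{r^3}\int_0^r\eta\,t^2dt ,
\]
which obeys $|\chi|\lesssim\ell/(1+r^2)$. Substituting $\partial_z\eta=H\chi-W\chi$ yields the identity
\[
\langle\partial_z\eta,H^{-1}\partial_z\eta\rangle=\tfrac13\|\eta\|^2-\int W\chi^2+\langle W\chi,H^{-1}W\chi\rangle .
\]
The last term is at most $\frac12\int r^2W^2\chi^2\lesssim\ell^4$.

In the middle term $W=V+2\eta+\eta^2$, and $V+\eta^2$ contributes $O(\ell^4)$. In $\int\eta\chi^2$ we may replace $\eta$ by $qG$, also inside $\chi$. The error is $O(\ell^4)$ by Eq.~\rf{eta} and Hardy's inequality $\|\chi/r\|\le2\|\nabla\chi\|$, applied to the change in $\chi$. This leaves
\begin{align*}
\int W\chi^2&=\frac{4\pi q^3}3\int_0^\infty\! e^{-t}\,\frac{[1-(1+t)e^{-t}]^2}{t^3}\,dt+O(\ell^4)\\
&=\frac{2\pi q^3}3(\ln3-1)+O(\ell^4).
\end{align*}
The integral is done by two integrations by parts and Frullani's formula. Together with Eqs.~\rf{p} and \rf{norm}, this proves Eq.~\rf{mass}.

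To go beyond small velocities we minimize the energy at fixed momentum $P=\int{\rm Im}(\bar\phi\,\partial_z\phi)$. The Euler-Lagrange equation of this problem is Eq.~\rf{moving}. Write $\phi=\phi_0u$ and $\rho=\phi_0^2\ge1$. By Eq.~\rf{split}, $E(P)$ is the infimum of
\[
D=\int\rho|\nabla u|^2+\tfrac12\rho^2(|u|^2-1)^2
\]
over smooth $u$, equal to one outside a bounded set, with momentum $P$. We will compare it with the quadratic problem defined for real fields $S,\theta$ by
\begin{gather*}
Q=\int|\nabla S|^2+|\nabla\theta|^2+2S^2,\\
\Pi=2\int(qG+S)\,\partial_z\theta .
\end{gather*}
This is the weak-coupling problem of Astrakharchik and Pitaevskii \cite{AP}, with $|a|$ replaced by $q$. For $|v|\le\kappa$ and $y=k_z/k$, minimization in Fourier space gives $\min(Q-v\Pi)=-K(v)$, where
\begin{align}
K(v)&=\int\frac{d^3k}{(2\pi)^3}\Big[\frac{(4\pi q)^2}{k^2+2-v^2y^2}-\frac{(4\pi q)^2}{k^2+2}\Big]\nonumber\\
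&=2\pi\kappa q^2\Big[2-\sqrt{1-\beta^2}-\frac{\arcsin\beta}\beta\Big].\label{K}
\end{align}
Equation \rf{disp}, with its linear continuation, is equivalent to the statement that for $0\le P\lesssim\ell^2$
\begin{equation}\label{leg}
E(P)=\max_{|v|\le\kappa}\,[vP-K(v)]+O(\ell^{5/2}).
\end{equation}

For the lower bound we may assume $D\lesssim\ell^2$. We must allow for zeros of $u$, and we handle them by truncation, in the spirit of the small-energy momentum estimates of Ref.~\cite{Maris}. Put $\tau=\ell^{1/2}$, and let $S$ and $\theta$ be $|u|-1$ and ${\rm Im}\,u$ truncated to $[-\tau,\tau]$. Where both vary, their gradients are the components of $\nabla u$ along $u/|u|$ and along $i$. These two directions are orthogonal up to $O(\tau)$, so $Q\le[1+O(\tau)]D$.

Let $\Theta$ be a smooth compactly supported function on the complex plane, equal to $\arg u$ for $|u-1|\le1/2$. Since $\int\partial_z\Theta(u)=0$,
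\[
P=\int\rho\,{\rm Im}(\bar u\partial_zu)-\partial_z\Theta(u).
\]
Where $|u-1|<\tau$, the integrand is $(\rho|u|^2-1)\partial_z\arg u$. It differs from $(\rho-1+2S)\partial_z\theta$ by $O(\tau)(\rho-1+|S|)|\nabla u|$. Elsewhere both expressions are bounded by a constant times
\[
\Big[(\rho-1)\frac{|u-1|}\tau+\frac{|u-1|^3}{\tau^3}\Big]|\nabla u| .
\]
We use $\rho-1\le2\eta\phi_0$ and $\|\phi_0\nabla u\|\lesssim\ell$. Hardy's inequality gives $\|\eta(u-1)\|\lesssim\ell^2$, and Sobolev's gives $\|(u-1)^3\|\lesssim\ell^3$. The total error is therefore $O(\tau\ell^2+\ell^3/\tau+\ell^4/\tau^3)=O(\ell^{5/2})$.

Replacing $\rho-1$ by $2qG$ costs the same amount, because Eq.~\rf{eta} implies $\|(\rho-1-2qG)/\phi_0\|\lesssim\ell^{3/2}$. Thus $P=\Pi+O(\ell^{5/2})$. For every $|v|\le\kappa$ we conclude that $D-vP\ge-K(v)-O(\ell^{5/2})$.

For the upper bound, take the minimizer of $Q-v\Pi$ with $K'(v)=P$. If $P>K'(\kappa)$, take the one at $v=\kappa$ and add a distant long-wavelength packet along $z$ with $\partial_z\theta=\kappa S$. For such a packet $Q/\Pi$ is arbitrarily close to $\kappa$. In either case $\Pi=P$, and $Q$ is arbitrarily close to the maximum in Eq.~\rf{leg}.

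Now discard the Fourier modes with $k>1/\tau$. The integrands of $Q$ and $\Pi$ are $O(\ell^2/k^4)$ there, so both change by $O(\ell^2\tau)$. The second derivatives of the new fields have norm $O(\ell/\tau)$, which implies $\max S^2\lesssim\ell^{3/2}$. These bounds survive approximation by compactly supported fields. Hardy's inequality and Eq.~\rf{eta} give
\begin{gather*}
\int(\rho-1)(|\nabla S|^2+|\nabla\theta|^2)\lesssim\frac{\ell^3}\tau+\frac{\ell^4}{\tau^2},\\
\int(\rho^2-1)S^2\lesssim\ell\max S^2 .
\end{gather*}
Hence $u=(1+S)e^{i\theta}$ has $D=Q+O(\ell^{5/2})$ and momentum $\Pi+O(\ell^{5/2})$. To meet the constraint exactly, we start from a momentum larger by $O(\ell^{5/2})$ and scale $\theta$ down, which only lowers $D$. This proves Eq.~\rf{leg}. The onset of the linear branch is the heavy-impurity counterpart of the Cherenkov transition studied in Ref.~\cite{Seetharam}.

For $v>\kappa$ the impurity radiates, and we turn to matched asymptotic expansions with $v\lesssim1/\ell$. Near the impurity, the substitution $\phi=e^{ivz/2}\tilde\phi$ removes the first derivative from Eq.~\rf{moving}. The remaining constant $1+v^2/4$ is negligible for $r\ll\ell$. In the core $\tilde\phi\simeq b(f-\alpha)$, with a complex amplitude $b$ of order $\ell$. For $\ep\ll r\ll\ell$ the angular average of $\phi$ is $b/r+B$. Green's identity for $\tilde\phi$ and $f-\alpha$ then gives
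\begin{equation}\label{BP}
B+\alpha b=|b|^2b/\delta .
\end{equation}
This is a nonlinear version of the Bethe-Peierls condition, of the type studied for the Schr\"odinger equation in Ref.~\cite{Adami}.

Outside the core we linearize. As in the stationary problem, the omitted terms are estimated to change $B$ by $O(\ell^2\Lambda)$. With $\phi=1+\eta_1+i\eta_2$ and $b=b_1+ib_2$, the field of a point source of strength $4\pi b$ has the Fourier components
\begin{align*}
\hat\eta_1&=4\pi\,\frac{k^2b_1+i\omega b_2}{k^2(k^2+2)-\omega^2},\\
\hat\eta_2&=4\pi\,\frac{(k^2+2)b_2-i\omega b_1}{k^2(k^2+2)-\omega^2},
\end{align*}
where $\omega=vk_z+i0$ selects outgoing waves. To find $B$ we subtract $4\pi b/k^2$ and integrate over $k$ at fixed $y$. The principal values are nonzero only for $|y|<1/\beta$, and the poles occur only for $|y|>1/\beta$. With $\gamma=(2-v^2y^2)^{1/2}$,
\begin{align*}
B-1&=\int_0^{1/\beta}\!\Big(\frac{2ib_2}\gamma-\gamma b\Big)dy+ivb\int_{1/\beta}^1y\,dy\\
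&=-\frac{\pi\kappa}{4\beta}\,\bar b+\frac{iv}2(1-\beta^{-2})\,b .
\end{align*}

The momentum flux through a distant sphere equals the force on this point source, $-8\pi{\rm Re}\,(\bar b\,\partial_z\phi)$ at the origin. Only the poles contribute, and
\begin{align*}
F&=8\pi\int_{1/\beta}^1\big[(v^2y^2-2)b_1^2+v^2y^2b_2^2\big]y\,dy\\
&=2\pi v^2\big[b_1^2(1-\beta^{-2})^2+b_2^2(1-\beta^{-4})\big].
\end{align*}
Multiplying Eq.~\rf{BP} by $\bar b$ and taking the imaginary part gives $b_2\simeq v(1-\beta^{-2})|b|^2/2$. The last bracket is therefore $|b|^2(1-\beta^{-2})^2$ up to a relative $O(\ell^2)$. Also $B=1+ivb/2+O(\ell)$, so Eq.~\rf{BP} gives
\begin{equation}
|b|^2\big[(|b|^2/\delta-\alpha)^2+v^2/4\big]=1 .
\end{equation}
Restoring units, with $\sigma=4\pi\xi^2|b|^2$, we arrive at Eq.~\rf{drag}.

At any root, the derivative of the left side with respect to $X=|b|^2/\ell^2$ is $1/X-2X(\alpha\ell-X)$. This is positive when $\alpha\ell<3/2$, so $\sigma$ is unique in that range, which includes unitarity and all negative $a$. For small negative $a$ and $mv|a|\ll1$ we recover the drag of Ref.~\cite{AP}. A suppression of the drag near resonance was recently observed \cite{Kim}, but for impurities that are not heavy, and we do not claim that Eq.~\rf{drag} accounts for it.

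We now consider $N$ stationary impurities, with $V=\sum_iV_i$. A subscript $i$ means that a function is centered on impurity $i$, and $G_{ij}=G(d_{ij})$. Equation \rf{qi} is the condition for a stationary point of
\begin{equation}\label{e}
e=\sum_i\Big[\frac{q_i^4}{2\delta}+(\kappa-\alpha)q_i^2-2q_i\Big]-\sum_{i\ne j}G_{ij}q_iq_j .
\end{equation}
For positive $q_i$ this function is strictly convex in the variables $q_i^2$, and its minimum is interior. So Eq.~\rf{qi} has exactly one positive solution, at which $e=-\sum_i(q_i+q_i^4/2\delta)$. Without the quartic term and at $\kappa=0$, Eq.~\rf{e} is the ideal-gas problem of Ref.~\cite{Panochko}, which has no minimum at unitarity.

Let $L=\delta/s$, so that $L\le\min(\ell,d)$ and $\ep/L\asymp s$. Denote the right side of Eq.~\rf{qi} by $B_i$. Applying that equation to the largest and the smallest $q_i$, and then to each one, we find
\begin{equation}\label{qb}
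\ell\lesssim q_i\lesssim\sqrt s,\qquad 1+B_i+\sum_{j\ne i}G_{ij}q_j\lesssim\frac{q_i}L .
\end{equation}
For the closest pair it also gives $q_i^2\gtrsim s$, whence $|e|\asymp s^2/\delta=s/L$. To prove Eq.~\rf{EN} it is therefore enough to show that
\begin{equation}\label{goal}
\min{\cal E}=4\pi e+O\big(s^2L^{-1}\ln(1/s)\big).
\end{equation}

We take the trial function
\begin{equation}
w=1+\zeta,\qquad\zeta=\sum_iq_i\Big(f_i+\frac{e^{-\kappa r_i}-1}{r_i}\Big).
\end{equation}
It obeys $w\ge1$ and $w\gtrsim q_if_i$ everywhere, and
\begin{equation}\label{lin}
(-\Delta+2)\zeta=\sum_iq_i\Big[2\Big(f_i-\frac1{r_i}\Big)-V_i(f_i-\alpha)\Big].
\end{equation}
By Eq.~\rf{qb}, in the ball $r_i<L/2$ and in the core $r_i\le\ep$ we have, respectively,
\begin{equation}\label{local}
\begin{split}
w&=q_if_i+O(q_i/L)\asymp q_if_i,\\
w&=q_i(f_i-\alpha)+B_i+O(sq_i/L).
\end{split}
\end{equation}

The energy of $w$ is
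\[
{\cal E}[w]=\int\zeta(-\Delta+2)\zeta+Vw^2+2\zeta^3+\tfrac12\zeta^4 .
\]
By Eqs.~\rf{lin} and \rf{local} and $\int V_i(f_i-\alpha)=-4\pi$, the first two terms give
\begin{multline*}
\sum_i\Big\{-4\pi q_i+\int V_iw\,[w-q_i(f_i-\alpha)]\Big\}+O(s\ep)\\
=-4\pi\sum_iq_i(1+B_i)+O(s^2/L).
\end{multline*}
Inside the balls $\zeta^4=q_i^4f_i^4+O(s^2f_i^3/L)$, and the region outside them contributes $O(s^2/L)$ to $\int\zeta^4$. The quartic term is thus $2\pi\sum_iq_i^4/\delta+O(s^2L^{-1}\ln(1/s))$. The cubic term is $O(s^{3/2}\Lambda)$, which lies within the same error because $\delta\le s^{3/2}$. The main terms add up to $4\pi e$, which proves the upper bound in Eq.~\rf{goal}.

For the lower bound we need the residual
\begin{multline*}
Z=\sum_i\Big\{V_i[w-q_i(f_i-\alpha)]+2q_i\Big(f_i-\frac1{r_i}\Big)\Big\}\\
+3\zeta^2+\zeta^3 .
\end{multline*}
It is large in the cores, but Eq.~\rf{qi} makes the large part of $wZ$ a divergence. Put $T_i=q_i^4(f_i^4+\lambda V_if_i)$, with $\lambda$ fixed by $\int T_i=0$. Since $\int V_if_i=-4\pi+O(\alpha\ep)$, we have $\lambda=[1+O(s)]/\delta$, that is, $\lambda q_i^3=B_i[1+O(s)]$. By Gauss's theorem $T_i=\nabla\cdot{\bf J}_i$, with a radial field obeying $|{\bf J}_i|\lesssim q_i^4f_i^3$. With ${\bf J}=\sum_i{\bf J}_i$, define $h$ by
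\[
wZ=\nabla\cdot{\bf J}+w^2h .
\]

We bound $h$ term by term using Eq.~\rf{local}. In core $i$ the terms containing $V_i$ cancel up to $O(q_i^2/\ep^2L^2)$ and contribute $O(1/L^2)$ to $h$. The term with $f_i-1/r_i$ contributes $O(\ep/r_i)$ there. In ball $i$,
\[
w(3\zeta^2+\zeta^3)-q_i^4f_i^4=O(w^3q_i/L),
\]
which contributes $O(s/Lr_i)$ and dominates the previous two bounds. Outside ball $i$ we have $T_i/w^2\lesssim s/r_i^2$, and outside all the balls $(3\zeta^2+\zeta^3)/w\le3\zeta^2\lesssim\sum_is/r_i^2$. Altogether $|h|\lesssim\sum_is/[r_i(r_i+L)]$. Hence
\begin{equation}\label{res}
\int h^2\lesssim\frac{s^2}L,\quad\int\frac{J^2}{w^2}\lesssim\frac{s^2}L,\quad\int\frac{J^4}{w^8}\lesssim\frac{s^3}L .
\end{equation}

Now write the positive minimizer as $wu$ and set $\nu=w^2(u^2-1)$. Integrating by parts in Eq.~\rf{split} and completing the square twice, we obtain
\begin{align*}
{\cal E}[wu]-{\cal E}[w]&=\int w^2|\nabla u|^2-2u{\bf J}\cdot\nabla u+\frac{\nu^2}2+h\nu\\
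&\ge\int-\frac{J^2}{w^2}+\frac{\nu^2}2+\Big(h-\frac{J^2}{w^4}\Big)\nu\\
&\ge-\int\frac{J^2}{w^2}-\frac12\int\Big(h-\frac{J^2}{w^4}\Big)^2 .
\end{align*}
By Eq.~\rf{res} the last line is $O(s^2/L)$. This proves Eq.~\rf{goal}, and with it Eq.~\rf{EN}.

Let us return to physical units and specialize to $N=2$. By symmetry $q_1=q_2=q_d$, where $q_d$ solves Eq.~\rf{q} with $1/a$ replaced by $1/a+e^{-\sqrt2d/\xi}/d$. Each impurity thus shifts the inverse scattering length of the other, and
\begin{equation}\label{pair}
E_{\rm ind}(d)\simeq-\frac{2\pi n_0\xi}m\Big[2(q_d-q)+\frac{q_d^4-q^4}\delta\Big].
\end{equation}
For $d\lesssim\xi$ its relative error is $O[(1+d/\xi\delta^{1/3})\,s\ln(1/s)]$, which is small throughout $R\ll d\lesssim\xi$.

For $d\gg\xi\delta^{1/3}$, Eq.~\rf{pair} reduces to $-4\pi n_0\xi^2q^2e^{-\sqrt2d/\xi}/(md)$, which at unitarity is the result of Ref.~\cite{YG}. Far beyond $\xi$ this exponential falls below our error bound, and there we add nothing to that work. For $d\ll\xi\delta^{1/3}$ we have $q_d^2\simeq R/d$, and Eq.~\rf{short} follows. In this regime the interaction is far from additive. Three impurities on an equilateral triangle have $q_i^2\simeq2R/d$, so their energy is twice the sum of the three pair energies.

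An inverse-square attraction is familiar from the Efimov effect, in which one boson binds to both impurities with energy $-0.16/(md^2)$. Naidon \cite{Naidon} obtained a Yukawa-to-Efimov crossover from a variational state with one excitation. Drescher, Salmhofer and Enss \cite{Drescher} found one numerically for $r_c\simeq a_B$, where a single bound boson blocks the others. Equation \rf{short} instead corresponds to a number of bound bosons of order $R/a_B$. This is why we expect it to apply to a real gas only when that number is large.

Finally, Ref.~\cite{YG} asked how far the substitution $|a|\to\xi\delta^{1/3}$ in weak-coupling formulas can be trusted. At leading order it holds for the entire subsonic dispersion, and according to Eq.~\rf{drag} it holds for the drag as long as $mv\xi\delta^{1/3}\ll1$. It fails for faster motion and for separations $d\lesssim\xi\delta^{1/3}$, because the amplitude of the cloud then depends on $v$ or on $d$.

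In summary, we have obtained the induced mass of a resonant heavy polaron through relative order $\delta^{2/3}\ln\delta$, its energy-momentum relation, and the energy of $N$ polarons at all separations $d\gg R$, each with a proven error bound within Gross-Pitaevskii theory. Matched asymptotic expansions also give the supersonic drag. A proof of the drag formula, the stability of its multiple solutions at positive $a$, and the crossover of Eq.~\rf{short} to the one-boson Efimov potential at $R\sim a_B$ remain open.

\end{document}
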